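\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,float}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\floatstyle{ruled}
\newfloat{Protocol}{h}{pro}

\title{\textbf{Interactive communication at high noise is\\ as expensive as one-way communication}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two parties who compute a function over an adversarially noisy channel, and who decide in every round whether to speak or to listen. When they disagree about whose turn it is, symbols are deleted or inserted. In this model, every protocol can be protected against noise rates below $7/24$ with constant overhead, and the parties can exchange their inputs at noise rates below $5/16$ but not above.

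We determine, up to a constant factor, the communication complexity of \emph{every} Boolean function at every noise rate between $0.29917$ and $5/16$: it equals the noiseless \emph{one-way} complexity of the function. This holds for both deterministic and randomized protocols. In this range every function can still be computed, but all the savings due to interaction are lost. In particular, a general coding scheme must have exponential overhead. The proof uses an attack that repeatedly engages one party in a conversation with an impostor, and that succeeds unless this party has essentially described its whole input.
\end{abstract}

\section{Introduction}

Two parties who can talk back and forth may compute a function with exponentially less communication than a single message would require. The theory of interactive coding, initiated by Schulman~\cite{Sch96}, asks how much noise this advantage can survive.

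When the order of speaking is fixed, it survives as much noise as communication itself. Braverman and Rao~\cite{BR14} gave a constant-rate coding scheme for every noise rate below $1/4$, and at rate $1/4$ the parties cannot even exchange a bit. Gupta and Zhang~\cite{GZ22,GZ23} obtained the analogous result for the binary alphabet, where the threshold is $1/6$. Braverman, Gelles, Mao and Ostrovsky~\cite{BGMO17} let the adversary insert and delete symbols, and thereby drive the parties out of sync. They achieved constant rate for noise rates below $1/18$, which Sherstov and Wu~\cite{SW19} improved to the optimal $1/4$.

To pass $1/4$, the parties must give up synchronization themselves, and let the order of speaking depend on the noise they observe. Ghaffari, Haeupler and Sudan~\cite{GHS14} introduced such \emph{adaptive} protocols and reached noise rate $2/7$ (see also~\cite{GH14}). Efremenko, Kol and Saxena gave a constant-rate scheme that reaches $7/24$~\cite{EKS20}. They later proved that the threshold for exchanging inputs is exactly $5/16$~\cite{EKS21}. Exchanging inputs suffices to compute any function, but it may be exponentially wasteful. The \emph{invariability hypothesis} of~\cite{GHS14} predicts that the waste can be avoided, and the corrected version of that paper asks whether general interactive coding reaches $5/16$.

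In this work we show that the waste is unavoidable, for every function and not only for a worst-case one.

\subsection{Modeling adaptive protocols}

We use the model of~\cite{GHS14}. A protocol runs for $N$ rounds over an alphabet $\Sigma$. In each round, each party either sends a symbol or listens.
\begin{enumerate}
\item If exactly one party sends, the other receives the symbol. The adversary may replace it, at the cost of one \emph{corruption}.
\item If both send, both symbols are deleted.
\item If both listen, the adversary inserts a symbol of her choice for each party, at no cost.
\end{enumerate}
A party is not told what the other one did. The protocol computes $f$ \emph{against $E$ corruptions} if both parties output $f(x,y)$ whenever at most $E$ corruptions occur. Noise rate $\rho$ means $E=\lfloor\rho N\rfloor$.

A randomized protocol may use public coins, which the adversary sees, and private coins, which she does not. The adversary knows the inputs, and she sees the parties' actions in a round before choosing what is delivered. The error probability is the worst case over inputs and adversaries.

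\subsection{Our Results and Techniques}

\textbf{The complexity of every function.}
Let $D^1(f)$ be the deterministic one-way communication complexity of $f$ over a noiseless channel, in the cheaper of the two directions. Let $R^1(f)$ be its public-coin analogue with error $1/3$. Set
\[
\rho_0=\frac{19093}{63820}<0.29917 .
\]

\begin{theorem}\label{thm:main}
Fix $\rho\in(\rho_0,5/16)$ and a sufficiently large alphabet $\Sigma$, depending only on $\rho$. For every Boolean function $f$, the number of rounds needed to compute $f$ at noise rate $\rho$ is
\begin{enumerate}
\item $\Theta(D^1(f)+1)$ for deterministic protocols, and
\item $\Theta(R^1(f)+1)$ for randomized protocols with error at most $10^{-4}$.
\end{enumerate}
The implied constants depend only on $\rho$ and $|\Sigma|$.
\end{theorem}

Thus, as the noise grows, the deterministic cost of a function passes through three regimes. Below $7/24$ it is at most a constant times the ordinary two-way complexity~\cite{EKS20}. Between $\rho_0$ and $5/16$ it is the one-way complexity. Above $5/16$ it is infinite, unless the function ignores one of its inputs.

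For an example, let Alice hold $(i,X)$ and Bob hold $(j,Y)$, where $i,j\in[2^n]$ and $X,Y\in\{0,1\}^{2^n}$. The function $X_j\oplus Y_i$ has a three-message protocol of length $2n+2$. It contains the index function in both directions, so its randomized one-way complexity is $\Omega(2^n)$~\cite{KNR99}. Our lower bound holds for every alphabet, and gives the following.

\begin{corollary}\label{cor:exp}
Any coding scheme, deterministic or randomized with error at most $10^{-4}$, whose $N$-round simulations tolerate $\lceil\rho_0N\rceil$ corruptions must turn some three-message protocol of length $T$ into a protocol with $N\log|\Sigma|\ge 2^{\Omega(T)}$.
\end{corollary}

This answers the question of~\cite{GHS14} in the negative and refutes the invariability hypothesis. We do not determine the exact noise rate at which constant-rate coding stops being possible. It lies in $[7/24,\rho_0]$, and we do not claim that $\rho_0$ is optimal.

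\medskip\noindent
\textbf{The delay attack.}
Suppose $N=3E+K$ with $K\le E/2$. We first show that in an execution without corruptions, one party, say Bob, must send $E$ symbols while listening fewer than $2K$ times. Otherwise the adversary can wait, and then confuse both parties at once. We prove this for an arbitrary intermediate position with arbitrary remaining budgets (Lemma~\ref{lem:delay}), so that it can be applied repeatedly. The lemma builds on the indistinguishability arguments of~\cite{BR14,GHS14}, and a special case of it recovers the $5/16$ bound of~\cite{EKS21}.

\medskip\noindent
\textbf{Impostors and twins.}
Since Bob hardly listens during this opening, the adversary can cheaply let him spend it talking to an impostor. Unless what he sends essentially determines his input, he has a \emph{twin}: a second input that produces the same conversation with the impostor, but a different function value with the real Alice. The real Alice has then learned nothing that separates Bob from his twin, although about half of the protocol is over. We apply the delay attack to this new position, which forces Bob to commit to another long stretch of sending. We then reveal that his second partner was an impostor too. After that, too few rounds remain.

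\medskip\noindent
\textbf{A matching protocol.}
Bob sends his one-way message. Alice list-decodes it, and replies with an answer for each candidate. This requires an exchange protocol of linear length for noise rates below $5/16$, in which Alice may choose her message after hearing Bob. That exchange is possible at these noise rates is due to~\cite{EKS21}, and the use of feedback in this model goes back to~\cite{EKS20}. Section~\ref{sec:protocol} gives a short, self-contained version with the properties we need.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, $(a)_+=\max(a,0)$, and $q=|\Sigma|\ge 2$. We fix a symbol $0\in\Sigma$. We view $f$ as a finite Boolean matrix whose rows are Alice's inputs and whose columns are Bob's inputs.

\begin{fact}[see~\cite{KN97}]\label{fact:oneway}
If $f$ has $r$ distinct rows and $c$ distinct columns, then $D^1(f)=\lceil\log\min(r,c)\rceil$.
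\end{fact}

\begin{definition}[History and Cost]
The \emph{history} of a party lists, for each round so far, whether it sent or listened, and the symbol it sent or received. The \emph{cost} of a pair of histories, one of Alice and one of Bob, is the number of rounds in which one of them sends and the other listens and receives a different symbol.
\end{definition}

Any two histories that obey the protocol and have cost at most $E$ occur together in an execution with at most $E$ corruptions. Our attacks run several \emph{copies} of each party. A \emph{routing} is a rule that decides what each listening copy receives, based on the actions of the copies up to and including the current round. We say that $P$ \emph{hears} $Q$ if, whenever $P$ listens, it receives the symbol that $Q$ sends, or $0$ if $Q$ listens.

\begin{definition}[Position]\label{def:position}
A \emph{position} at time $t$ consists of copies $A,A'$ of Alice and $B,B'$ of Bob, each of which has run for $t$ rounds, and positive integers $\alpha,\beta,\gamma$. The copies form three \emph{worlds}
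\[
W_A=(A',B),\qquad W=(A,B),\qquad W_B=(A,B').
\]
We require their costs to be at most $E-\alpha$, $E-\beta$ and $E-\gamma$, respectively. We also require the value of $f$ in $W$ to differ from its values in $W_A$ and in $W_B$. The \emph{slack} of the position is
\[
\sigma=N-t-\alpha-\beta-\gamma .
\]
\end{definition}

The numbers $\alpha,\beta,\gamma$ are the initial \emph{balances} of the three worlds. As the copies continue to run, a world \emph{pays} one unit of its balance whenever its cost increases. It is \emph{exhausted} when its balance reaches zero. A routing \emph{wins} if, after round $N$, the world $W$ and at least one other world have nonnegative balances. These two worlds are legal executions with different values of $f$, and they share a copy, so one of them ends with a wrong output. In particular, no routing wins against a correct deterministic protocol.

In all our routings, $A'$ hears $B$ and $B'$ hears $A$. We only need to specify what $A$ and $B$ receive.

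\begin{lemma}[Balancing]\label{lem:balance}
Suppose that $W$ and another world have nonnegative balances whose sum is at least the number of remaining rounds. Then the routing can be completed so that it wins.
\end{lemma}
\begin{proof}
By symmetry, let the other world be $W_A$. Let $A$ hear $B$. If $B$ listens and exactly one of $A,A'$ sends, give him that symbol. If both send, give him the symbol from the world with the smaller balance. In each round at most one unit is paid, and it is paid from the larger balance, which is at least $1$. So the hypothesis is preserved until the end.
\end{proof}

\begin{definition}[Faithful Routing]
In the \emph{faithful routing}, $A$ receives $B$'s symbol if $B$ sends, and otherwise hears $B'$. Symmetrically, $B$ receives $A$'s symbol if $A$ sends, and otherwise hears $A'$.
\end{definition}

Under this routing $W$ never pays. The world $W_B$ pays only when $B$ sends and $A$ listens, and $W_A$ pays only when $A$ sends and $B$ listens.

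\section{The delay attack}\label{sec:delay}

In this section the coins of the copies, if any, are fixed arbitrarily. The routings do not depend on knowing them.

\begin{lemma}\label{lem:delay}
Consider a position with balances $\alpha,\beta,\gamma$ and slack $\sigma$, and an integer $k\ge1$ with $2k\sigma\le\beta$. There are $2k+5$ routings with the following property. If none of them wins, then the faithful routing exhausts $W_A$ or $W_B$, and:
\begin{enumerate}
\item If $W_B$ is exhausted first, this takes $\gamma+d$ rounds, $B$ listens in at most $d$ of them, and
\[
0\le d<\alpha-k\beta+(k^2+1)\sigma .
\]
\item If $W_A$ is exhausted first, the same holds with $A$ in place of $B$ and with $\alpha$ and $\gamma$ exchanged.
\end{enumerate}
If $\gamma=\beta$ and $k\ge3$, the second case cannot occur.
\end{lemma}

\begin{proof}
We describe the routings as we go, and assume that none of them wins. Each is specified by stopping times, and is arbitrary if it becomes inapplicable. The first routing is the faithful one. Since it does not win, it exhausts $W_A$ or $W_B$, for the first time at some time $\tau$. All the other routings are faithful up to time $\tau$. We describe them when $W_B$ is exhausted; in the other case they are mirrored.

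Between the start of the position and time $\tau$, the copy $B$ sent at least $\gamma$ times. So this period has $\gamma+d$ rounds for some $d\ge0$, and $B$ listened in at most $d$ of them. At time $\tau$ the balance of $W_A$ is nonnegative and at least $\alpha-d$, and $\alpha+\beta+\sigma-d$ rounds remain. The second routing balances $W$ and $W_A$ from time $\tau$, as in Lemma~\ref{lem:balance}. It wins if $\sigma\le0$, so $\sigma\ge1$.

Define the \emph{baseline} run as follows. After time $\tau$, the copy $A$ hears $B'$, while the rule for $B$ remains the faithful one. At any time of this run, let $a$ and $\ell$ be the numbers of rounds since $\tau$ in which $A$ has sent and listened. The balance of $W_B$ stays at $0$. The world $W$ pays only when $A$ listens, and $W_A$ pays only when $A$ sends. Hence
\begin{equation}\label{eq:base}
\mathrm{bal}(W)\ge\beta-\ell,\qquad
\mathrm{bal}(W_A)\ge\alpha-d-a,\qquad
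\text{rounds left}=\alpha+\beta+\sigma-d-a-\ell .
\end{equation}

The third routing follows the baseline until $d+a\ge\alpha+\sigma$, and then balances $W$ and $W_B$. By~\eqref{eq:base}, it wins if $\ell\le\beta$ at that time. Therefore, throughout the baseline,
\begin{equation}\label{eq:few}
\ell\le\beta\quad\Longrightarrow\quad d+a<\alpha+\sigma .
\end{equation}
No rounds are left at the end, so~\eqref{eq:base} and~\eqref{eq:few} show that $\ell$ eventually exceeds $\beta$.

Inequality~\eqref{eq:few} says that $A$ cannot send much in total. The next claim says that she must send a lot in every stretch in which she listens $2\sigma$ times.

\begin{claim}\label{clm:window}
Let $t^*\ge\tau$ be a stopping time of the baseline at which $\mathrm{bal}(W_A)\ge0$, and let $a^*,\ell^*$ be the values of $a,\ell$ at that time. Suppose that in the baseline $A$ listens $2\sigma$ more times after $t^*$, and that she sends at most $\beta-\ell^*-\sigma$ times between $t^*$ and the last of these. Then one of two routings associated with $t^*$ wins.
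\end{claim}

\begin{proof}
Both routings follow the baseline until $t^*$, and from then on $B$ hears $A'$. So $W_A$ stops paying, and $B$ behaves in the same way in both routings. Counting from $t^*$, let $p$ be the number of rounds in which $B$ sends. Let $s$ be the number of rounds in which both $B$ and the baseline copy of $A$ listen.
\begin{itemize}
\item \emph{Stay:} $A$ continues to hear $B'$, and so behaves as in the baseline. When $s=\sigma$, start balancing $W$ and $W_A$.
\item \emph{Release:} $A$ hears $B$. When $p=\sigma$, start balancing $W$ and $W_A$.
\end{itemize}
Every round in which the baseline copy of $A$ listens increases $p$ or $s$. So within the stretch in the claim there is a first time at which $\max(p,s)=\sigma$. Let $a,\ell$ be the baseline counts at that time, and put
\[
P=(a-a^*)+(\ell-\ell^*)-\sigma .
\]

If $s=\sigma$, use Stay. The world $W$ pays nothing when both of its copies listen, so it has paid at most $P$ since $t^*$. Moreover, $\ell-\ell^*-\sigma\le p\le\sigma$.

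If $p=\sigma$, use Release. Now $W$ pays only when $B$ listens, which has happened exactly $P$ times since $t^*$. Each such round is counted by $a-a^*$ or by $s\le\sigma$.

In both cases $W$ has paid at most $P$, and $P\le(a-a^*)+\sigma\le\beta-\ell^*$. Thus $\mathrm{bal}(W)\ge\beta-\ell^*-P\ge0$, and
\[
\mathrm{bal}(W)+\mathrm{bal}(W_A)\ge(\beta-\ell^*-P)+(\alpha-d-a^*)=\alpha+\beta+\sigma-d-a-\ell .
\]
This is the number of remaining rounds, so Lemma~\ref{lem:balance} applies.
\end{proof}

For $0\le j\le k$, let $t_j\ge\tau$ be the first time at which $\ell=2j\sigma$, and let $a_j$ be the value of $a$ at that time. These times exist because $2k\sigma\le\beta$. Let $\bar t\ge\tau$ be the first time of the baseline at which $\mathrm{bal}(W_A)=0$, or $\infty$ if there is none. The remaining $2k+2$ routings are those of Claim~\ref{clm:window} for the times $t_0,\dots,t_{k-1}$ and $\bar t$.

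Suppose $\bar t\le t_{k-1}$. At time $\bar t$ we have $d+a\ge\alpha$ and $\ell\le\beta-2\sigma$. By~\eqref{eq:few}, $A$ sends fewer than $\sigma$ times before she has listened $2\sigma$ more times. Since $\sigma\le\beta-\ell-\sigma$, the claim yields a winning routing, contrary to our assumption.

Hence $\mathrm{bal}(W_A)\ge0$ at each of $t_0,\dots,t_{k-1}$, and the claim gives
\[
a_{j+1}-a_j>\beta-(2j+1)\sigma\qquad(0\le j<k).
\]
Summing over $j$, we get $a_k>k\beta-k^2\sigma$. On the other hand, \eqref{eq:few} gives $d+a_k<\alpha+\sigma$. Together these prove the bound on $d$.

Finally, suppose that $\gamma=\beta$ and $k\ge3$. In the second case of the lemma we would have
\[
0\le d<\beta-k\beta+(k^2+1)\sigma\le\Bigl(1-k+\frac{k^2+1}{2k}\Bigr)\beta<0,
\]
which is impossible.
\end{proof}

As a first application, let $x$ be a nonconstant row and $y$ a nonconstant column. Choose $x'$ and $y'$ with $f(x',y)\ne f(x,y)$ and $f(x,y')\ne f(x,y)$. Copies $A,A',B,B'$ with inputs $x,x',y,y'$ form a position at time $0$ with $\alpha=\beta=\gamma=E$ and slack $N-3E$. We call it the \emph{initial position} for $(x,y)$. If $N\le16E/5$ and no routing wins, then Lemma~\ref{lem:delay} with $k=2$ gives $0\le d<5(N-3E)-E\le0$, a contradiction. This is the $5/16$ bound of~\cite{EKS21}.

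\section{A lower bound for every function}\label{sec:lower}

\begin{theorem}\label{thm:det}
If a deterministic $N$-round protocol computes $f$ against $E\ge\rho_0N$ corruptions, then $D^1(f)\le N\log(2q)+6$.
\end{theorem}

Put $h=E/19093$. The hypothesis says that
\[
\sigma_0:=N-3E\le6541h .
\]
We first describe the attack assuming that the inputs it needs exist. We then show that they exist unless $D^1(f)$ is small.

\subsection{The three phases}

A \emph{phase} is a run of the faithful routing from a position, until $W_A$ or $W_B$ is exhausted. Phase~0 starts at the initial position for a pair $(x,y)$. We call the pair \emph{Bob-first} if $W_B$ is exhausted first, and \emph{Alice-first} if $W_A$ is. The two cases are symmetric, and we describe the attack for a Bob-first pair.

Let $A_x$ denote the copy that plays the role of $A$ in Phase~0. The copies $A_x$ and $B$ take part in all three phases. The other two copies are replaced between phases, as follows.

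\begin{definition}[Extension]\label{def:ext}
An \emph{extension} at the end of a phase consists of an input $z$ for Alice and a copy $\hat B$ of Bob with some input $\hat y$, such that $\hat B$ has the same history as $B$, and
\[
f(z,y)\ne f(x,y),\qquad f(z,y)\ne f(z,\hat y).
\]
Let $A_z$ be a copy of Alice with input $z$ who has heard $B$ since the first round. The next position consists of the copies $(A,A',B,B')=(A_z,A_x,B,\hat B)$.
\end{definition}

The worlds $(A_z,B)$ and $(A_z,\hat B)$ have the same cost, which is at most the number of rounds in which $B$ has listened so far.

\begin{lemma}\label{lem:phases}
Suppose that $(x,y)$ is Bob-first and that extensions are supplied after Phases~0 and~1. Then one of the routings of Lemma~\ref{lem:delay} wins, either from the initial position with $k=1$, from the next position with $k=5$, or from the last position with $k=10$.
\end{lemma}

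\begin{proof}
Assume that none of these routings wins.

\emph{Phase 0.} We have $2\sigma_0\le E$, so Lemma~\ref{lem:delay} applies with $k=1$. The phase takes $E+d_0$ rounds, $B$ listens in at most $d_0$ of them, and
\begin{equation}\label{eq:d0}
d_0<2\sigma_0\le13082h .
\end{equation}
The world $(A_x,B)$ has cost $0$. So the first extension gives a position with
\[
\alpha_1=E,\qquad \beta_1=\gamma_1=E-d_0>6011h ,
\]
and with slack
\[
\sigma_1=N-(E+d_0)-E-2\beta_1=\sigma_0-\beta_1<530h .
\]

\emph{Phase 1.} We have $10\sigma_1<\beta_1$, so Lemma~\ref{lem:delay} applies with $k=5$, and $W_B$ is exhausted first. The phase takes $\beta_1+d_1$ rounds, $B$ listens in at most $d_1$ of them, and
\begin{equation}\label{eq:d1}
d_1<E-5\beta_1+26\sigma_1<(19093-30055+13780)h=2818h .
\end{equation}
Now $(A_x,B)$ has cost at most $d_1$, and $B$ has listened at most $d_0+d_1$ times in total. So the second extension gives a position with
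\[
\alpha_2=E-d_1,\qquad \beta_2=\gamma_2=\beta_1-d_1>3193h .
\]
There are $E+\beta_1+\sigma_1-d_1$ rounds left, so its slack is
\[
\sigma_2=\sigma_1+2d_1-\beta_1<(530+5636-6011)h=155h .
\]

\emph{Phase 2.} We have $20\sigma_2<\beta_2$, so Lemma~\ref{lem:delay} applies with $k=10$. It gives
\[
0<\alpha_2-10\beta_2+101\sigma_2=E+9d_1-10\beta_1+101\sigma_2 .
\]
The right-hand side is less than $(19093+25362-60110+15655)h=0$, a contradiction.
\end{proof}

\subsection{Finding twins}

The \emph{record} at the end of a phase consists of the history of $B$ and the bit $f(x,y)$. The number of possible records is at most
\[
2\sum_{t\le N}(2q)^t\le M:=4(2q)^N .
\]

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Delete repeated rows and columns of $f$. Let $\mathcal X$ and $\mathcal Y$ be the sets of nonconstant rows and nonconstant columns. The protocol is correct, so no routing wins, and every pair in $\mathcal X\times\mathcal Y$ is Bob-first or Alice-first.

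Fix $x\in\mathcal X$, and let $\mathcal Y_1$ be the set of $y$ for which $(x,y)$ is Bob-first. Suppose that distinct $y,\hat y\in\mathcal Y_1$ have the same record after Phase~0. Choose $z$ with $f(z,y)\ne f(z,\hat y)$. Since $f(x,y)=f(x,\hat y)$, one of the two columns, say $y$, satisfies $f(z,y)\ne f(x,y)$. Then $z$ and the copy $B$ from the run for $(x,\hat y)$ form an extension for $y$. Hence, for each record, at most one column with that record has no extension.

Let $\mathcal Y_2\subseteq\mathcal Y_1$ be the set of columns that have an extension, so that $|\mathcal Y_2|\ge|\mathcal Y_1|-M$. For each of them, choose an extension and run Phase~1. If two columns of $\mathcal Y_2$ had the same record after Phase~1, the same argument would give one of them a second extension. This is impossible by Lemma~\ref{lem:phases}. So $|\mathcal Y_2|\le M$, and $|\mathcal Y_1|\le2M$.

Symmetrically, each $y\in\mathcal Y$ belongs to at most $2M$ Alice-first pairs. Therefore
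\[
|\mathcal X|\,|\mathcal Y|\le2M\bigl(|\mathcal X|+|\mathcal Y|\bigr),
\]
which gives $\min(|\mathcal X|,|\mathcal Y|)\le4M$. There are at most two constant rows and two constant columns, so Fact~\ref{fact:oneway} yields $D^1(f)\le\lceil\log(4M+2)\rceil\le N\log(2q)+6$.
\end{proof}

For randomized protocols, we find the twin by resampling instead of by counting. The proof appears in Appendix~\ref{app:rand}.

\begin{theorem}\label{thm:rand}
If a randomized $N$-round protocol computes $f$ against $E\ge\rho_0N$ corruptions with error at most $10^{-4}$, then $R^1(f)=O(N\log q)$, where the implied constant is absolute.
\end{theorem}

Corollary~\ref{cor:exp} follows by applying these two theorems to the function $X_j\oplus Y_i$.

\section{A matching protocol with a constant alphabet size}\label{sec:protocol}

\begin{theorem}\label{thm:upper}
Let $0<\eps<5/16$, and suppose that $f$ has a noiseless one-way protocol with messages of $m$ bits. Then $f$ can be computed at noise rate $5/16-\eps$ in $O_\eps(m+1)$ rounds, over an alphabet of size $O_\eps(1)$. The error probability does not increase, and a deterministic protocol remains deterministic.
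\end{theorem}

By symmetry, assume that the one-way message $v\in\{0,1\}^m$ is sent by Bob. Fix all the coins of the one-way protocol, so that every possible message determines an answer bit of Alice. We show that both parties always learn the answer to $v$.

Let $N=16K$, so that $E\le5K-\eps N$, and let $g=\eps^2N/5$. We use a code $C$ of length $N$ in which any two codewords agree in at most $g$ positions. By the Gilbert--Varshamov bound, such codes exist with alphabet size $O_\eps(1)$ and $2^{\Omega_\eps(N)}$ codewords. Choose $K=O_\eps(m+1)$ so that $C$ can encode any list of at most $\lceil2/\eps\rceil$ strings of $m+1$ bits. A channel symbol consists of a symbol of $C$ and a flag bit. Note that
\begin{equation}\label{eq:margin}
E+g<5K .
\end{equation}

\begin{Protocol}[H]
\caption{Simulating a one-way protocol}\label{pro:main}
\small
\textbf{Schedule.} An \emph{opening} of $5K$ rounds is followed by $5K$ \emph{frames}. Each frame consists of some \emph{call} rounds, followed by one \emph{slot} round. The first $2K$ frames (type~1) have two calls each, the next $2K$ (type~2) have one call each, and the last $K$ (type~3) have none.

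\smallskip
\textbf{Bob.} Whenever he sends, in round $t$, he sends $(C(v)_t,0)$.
\begin{enumerate}
\item He sends throughout the opening and listens in every call.
\item A frame is \emph{requested} if he receives flag $1$ in one of its calls. He sends in the slot if the frame is requested, or if it is one of the first $K$ unrequested frames. Otherwise he listens.
\end{enumerate}

\textbf{Alice.} She ignores the flags she receives.
\begin{enumerate}
\item She listens throughout the opening. She then lists every $v'$ whose codeword agrees with at least $\eps N$ of the received symbols. Her message $w$ is this list, with her answer to each entry.
\item She \emph{settles} on $v'$ as soon as $C(v')$ agrees with $5K$ of the symbols she has received, counting the opening. Her output is the answer to $v'$.
\item In a frame that she begins unsettled, she sends $(C(w)_t,1)$ in each call $t$ and listens in the slot. In any other frame, she sends $(C(w)_t,0)$ in every round $t$.
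\end{enumerate}
\end{Protocol}

Bob's output is defined below. Alice's list contains $v$, since $5K-E\ge\eps N$. The list has fewer than $L=\lceil2/\eps\rceil\le3/\eps$ entries, since otherwise inclusion--exclusion would give $N\ge L\eps N-L^2g/2\ge1.1N$.

Let $u_i(j)$ be the number of unrequested frames of type $i$ among the first $j$ frames, and let $u=u_1+u_2+u_3$. Bob listens in exactly $s(j)=(u(j)-K)_+$ of the first $j$ slots. Let $\omega$ be the number of frames that Alice begins unsettled. Let $e_A$ and $e_B$ be the numbers of corrupted symbols sent by Alice and by Bob.

\begin{lemma}\label{lem:alice}
Alice settles on $v$, and $e_B\ge\omega-s(\omega)$.
\end{lemma}
\begin{proof}
Alice listens in $5K+\omega$ rounds, and at most $e_B+s(\omega)$ of the symbols she receives disagree with $C(v)$. In every unrequested frame among the first $\omega$, all calls were corrupted. Since $u_3\le K$, we get $s(\omega)\le u_1(\omega)+u_2(\omega)\le e_A$. So there are at most $E$ disagreements.

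It follows that any $v'\ne v$ has at most $E+g<5K$ agreements. If Alice never settled, then $\omega=5K$, and $v$ would have at least $10K-E>5K$ agreements. Hence she settles on $v$. She stops listening once $v$ has $5K$ agreements, so there are at least $\omega$ disagreements, and $\omega\le e_B+s(\omega)$.
\end{proof}

An \emph{explanation} is a pair $(w',j)$ with $0\le j\le5K$. It describes an Alice who has message $w'$ and begins exactly the first $j$ frames unsettled, and so it prescribes when and what she sends. Its \emph{score} is $j-s(j)$, plus the number of rounds in which it prescribes a symbol and Bob received a different one. By Lemma~\ref{lem:alice}, the true explanation $(w,\omega)$ has score at most $e_B+e_A\le E$. Bob chooses any explanation of score at most $E$, and outputs the answer that its message attaches to $v$.

\begin{lemma}\label{lem:unreq}
If $(w',j)$ has score at most $E$, then $u(j)<2K$.
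\end{lemma}
\begin{proof}
Otherwise, take $i\le j$ with $u(i)=2K$. The explanation prescribes flag $1$ in all calls of the first $i$ frames. Also, $j-s(j)\ge i-s(i)=i-K$. So the score is at least
\[
(i-K)+2u_1(i)+u_2(i)=i+K+u_1(i)-u_3(i).
\]
Note that $i\ge2K$. If $i\le4K$, then $u_3(i)=0$ and $u_2(i)\le i-2K$, so $u_1(i)\ge4K-i$. If $i>4K$, then $u_3(i)\le i-4K$. In both cases the score is at least $5K>E$.
\end{proof}

\begin{lemma}\label{lem:bob}
All explanations of score at most $E$ have the same message.
\end{lemma}
\begin{proof}
Suppose that $(w',j)$ and $(w'',j')$ both have score at most $E$, where $w'\ne w''$ and $j'\le j$. We bound the sum of their scores from below. Every round in which Bob listens and both explanations prescribe a symbol contributes at least $1$, except for at most $g$ rounds in which the two codewords agree. This applies to all $6K$ calls.

After frame $j$, both explanations prescribe a symbol with flag $0$ in every round. A later frame that is requested contributes one more unit, because a call received with flag $1$ contradicts both explanations. A later frame in which Bob listens in the slot also contributes one more unit. This covers all the last $5K-j$ frames, except for at most $(K-u(j))_+$ of them. Adding the term $j-s(j)$, the sum of the scores is at least
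\[
\bigl(j-s(j)\bigr)+6K+(5K-j)-\bigl(K-u(j)\bigr)_+-g=11K-|u(j)-K|-g .
\]
By Lemma~\ref{lem:unreq} and~\eqref{eq:margin}, this is at least $10K-g>2E$, a contradiction.
\end{proof}

Thus Alice recovers $v$, Bob recovers $w$, and both output the answer to $v$. This proves Theorem~\ref{thm:upper}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bounds follow from Theorem~\ref{thm:upper}. In the randomized case, we first reduce the error of the one-way protocol by repetition.

If $N\ge1/(\rho-\rho_0)$, then $\lfloor\rho N\rfloor\ge\rho_0N$, and the lower bounds follow from Theorems~\ref{thm:det} and~\ref{thm:rand}. For smaller $N$, Alice's whole strategy, once her input and coins are fixed, has a description of $O_{\rho,q}(1)$ bits. She can send it to Bob, who simulates an execution without corruptions. So in this case the one-way complexity is $O_{\rho,q}(1)$.
\end{proof}

\appendix

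\section{The lower bound for randomized protocols}\label{app:rand}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Let $m=\lceil\log(M+1)\rceil$, so that $m$ bits describe either a record or a special symbol $\bot$. Let $\eta=1/1000$. We assume that $R^1(f)>cm$ for a large absolute constant $c$, and show that the error of the protocol exceeds $10^{-4}$.

\medskip\noindent\textbf{Hard distributions.}
No public-coin protocol with one $m$-bit message from Bob computes $f$ on its nonconstant columns with error below $1/2-\eta$. Otherwise, $O(\eta^{-2})$ repetitions, together with two bits for announcing a constant column, would give $R^1(f)=O(m)$. By Yao's minimax principle (see~\cite{KN97}), there is a distribution $\mu$ on pairs $(z,y)$, with $y$ nonconstant, such that any prediction of $f(z,y)$ from $z$ and an $m$-bit message of Bob errs with probability at least $1/2-\eta$. This remains true when the message is randomized. Let $\nu$ be the corresponding distribution for messages from Alice.

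\medskip\noindent\textbf{The experiment.}
All copies share the public coins. Each newly started copy has fresh private coins. Draw $y$ from the column marginal of $\mu$, and independently draw $x$ from the row marginal of $\nu$. Call the initial position for $(x,y)$ position~0, and run Phase~0.

For $i=0,1,2$, let $w_i$ be the probability that position $i$ is reached and that one of the routings listed for it in Lemma~\ref{lem:phases} wins. Let $G_1$ be the event that Phase~0 exhausts $W_B$ first and satisfies~\eqref{eq:d0}. By Lemma~\ref{lem:delay}, after exchanging the roles of the parties if necessary,
\[
\Pr[G_1]\ge(1-w_0)/2 .
\]

For $i=1,2$ we try to reach position $i$ as follows. Let $\Omega_i$ consist of everything sampled so far, including the private coins of all copies. Let $\mathsf{rec}_i$ be the current record if $G_i$ holds, and $\bot$ otherwise.
\begin{enumerate}
\item Draw $z_i$ from $\mu(\cdot\mid y)$.
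\item Draw an independent sample $\hat\Omega_i$ from the distribution of $\Omega_i$, conditioned on the public coins, $\mathsf{rec}_i$ and $z_i$. Let $\hat B$ be its copy $B$, and let $\hat y$ be the input of $\hat B$.
\item If $G_i$ holds and $(z_i,\hat B)$ is an extension, then position $i$ is reached, as in Definition~\ref{def:ext}.
\end{enumerate}
If position~1 is reached, we run Phase~1 before treating $i=2$. The event $G_2$ is that position~1 is reached, and that Phase~1 exhausts $W_B$ first and satisfies~\eqref{eq:d1}.

\medskip\noindent\textbf{Some routing wins with constant probability.}
Let $p_i$ be the probability of reaching position $i$. Let $\pi$ be the conditional probability that $f(z_i,y)=1$, given the public coins, $\mathsf{rec}_i$ and $z_i$. Bob can generate $\Omega_i$ from $y$ by himself, and $z_i$ is independent of $\Omega_i$ given $y$. So $\mathsf{rec}_i$ is a legitimate $m$-bit message, and the choice of $\mu$ gives $\mathbb E[\min(\pi,1-\pi)]\ge1/2-\eta$. Hence
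\[
\mathbb E\bigl[\mathbf 1_{G_i}\min(\pi,1-\pi)\bigr]\ge\Pr[G_i]/2-\eta .
\]

On $G_i$, the record fixes both the history of $B$ and the bit $b=f(x,y)$. We obtain an extension exactly when $f(z_i,y)\ne b$ and $f(z_i,\hat y)=b$. This has conditional probability $\pi(1-\pi)\ge\frac12\min(\pi,1-\pi)$. Therefore
\[
p_i\ge\Pr[G_i]/4-\eta/2 .
\]

The proof of Lemma~\ref{lem:phases} shows that $\Pr[G_2]\ge p_1-w_1$ and $w_2=p_2$. Combining these bounds gives
\[
w_0+w_1+w_2\ge\frac1{32}-\eta>\frac1{40}.
\]
The three positions have $7+15+25=47$ routings in total, and each routing involves three worlds. So there are a position $i$, a routing and a world such that, with probability at least $1/(40\cdot47\cdot3)>10^{-4}$, the position is reached and this world ends with cost at most $E$ and a wrong output.

\medskip\noindent\textbf{From the experiment to an adversary.}
It remains to realize this world with the real parties as its two copies. We draw their inputs as in the experiment, and the adversary simulates all other copies. The routings depend only on actions that she observes. The resampling step depends only on the public coins, the record and $z_i$. Thus she never needs the private coins of the real parties. If the real Alice plays $A_{z_i}$, the adversary lets her hear the real Bob until position $i$ is reached.

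The only case that needs more care is the world $(A_{z_i},\hat B)$ for $i\in\{1,2\}$. The samples $\Omega_i$ and $\hat\Omega_i$ are conditionally independent and identically distributed, so they may be generated in the opposite order. The adversary first generates $\hat\Omega_i$, using the real Bob as its copy $B$. She then samples $\Omega_i$ conditioned on the public coins, the record and $z_i$.

In all cases, the adversary stops corrupting if the experiment fails to reach position $i$, or if she is about to exceed $E$ corruptions. This does not affect the event above. So the protocol errs with probability more than $10^{-4}$ on a random input, and hence on some fixed input.
\end{proof}

\end{document}
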